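\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\OG}{\mathcal{OG}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Construction}{Construction}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Socles and Groups of Four-Valent Oriented Graphs\\ of Biquasiprimitive Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
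Let $\Gamma$ be a connected 4-valent graph with a half-arc-transitive group $G$ which is biquasiprimitive on vertices. Poznanovi\'c and Praeger showed that the socle $N\cong T^k$ of $G$ has one of eight forms, and asked which nonabelian simple groups $T$ can occur. We answer this question for each form separately. Four of the six nonabelian forms, including the one with $k=8$, occur for every $T$, and the other two occur if and only if $|\Out(T)|$ is even. We also list all pairs $(\Gamma,G)$ with abelian socle. We then turn to the group $G$ itself. We show that $G/N$ is $C_2$, $C_4$, $C_2^2$ or $D_8$, and that $N$ has an elementary abelian complement in the stabilizer of the biparts. For nonabelian $N$, we prove that these conditions characterize the groups which occur whenever $k\geq4$, or $G/N$ is cyclic, or $\Out(T)$ has cyclic Sylow 2-subgroups.
\end{abstract}

\section{Introduction}

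Throughout, groups are finite, and graphs are finite and simple. Following \cite{AAMPS}, we write $\OG(4)$ for the family of pairs $(\Gamma,G)$ in which $\Gamma$ is a connected graph of valency four and $G\leq\Aut(\Gamma)$ is transitive on vertices and on edges, but not on arcs. Such a group preserves an orientation of the edges, and $\Gamma$ is called \textit{$G$-oriented}, or $G$-half-arc-transitive.

Al-bar, Al-kenani, Muthana, Praeger and Spiga \cite{AAMPS} proved that each member of $\OG(4)$ is a normal cover of a \textit{basic} pair, and sorted the basic pairs into quasiprimitive, biquasiprimitive and cycle types. For the first type they showed that $\soc(G)$ has at most two simple direct factors. The second type was analysed by Poznanovi\'c and Praeger \cite{PP}, who went on to study the third in \cite{PPcyc,PPind}. Other recent work concerns the vertex stabilizers of 4-valent half-arc-transitive graphs \cite{Zhou}, and quasiprimitive and biquasiprimitive digraphs which are highly arc-transitive \cite{CP}.

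The paper \cite{PP} bounds the number of simple factors of the socle, and its explicit nonabelian examples are built from alternating groups and the groups $\PSL(2,p)$. It closes by asking which nonabelian simple groups can appear. As far as we know this question has remained open. Here we answer it completely, and we also determine a large part of the list of groups $G$ which appear.

\bigskip

\noindent\textbf{Socles of Biquasiprimitive Basic Pairs.} A pair $(\Gamma,G)\in\OG(4)$ is \textit{basic of biquasiprimitive type} if no nontrivial normal subgroup of $G$ has more than two orbits on vertices, and some normal subgroup has exactly two. Then $\Gamma$ is bipartite, and we write $G^+$ for the index 2 subgroup of $G$ preserving each bipart. By \cite[Theorem 1]{PP}, $G$ has a unique minimal normal subgroup $N\cong T^k$, with $T$ simple, and one of the following holds.
\begin{enumerate}[(a)]
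\item $T$ is abelian and $k\in\{1,2\}$.
\item $T$ is nonabelian, $G^+$ is transitive on the simple factors of $N$, and $k\in\{1,2,4\}$.
\item $T$ is nonabelian, $G^+$ has two orbits on the simple factors of $N$, and $k\in\{2,4,8\}$.
\end{enumerate}
That theorem also asserts that each of these eight possibilities has infinitely many examples. Our first result says exactly which groups $T$ belong to each of them.

\begin{Theorem}\label{Socles}
Let $T$ be a simple group. There is a basic pair $(\Gamma,G)\in\OG(4)$ of biquasiprimitive type with $\soc(G)\cong T^k$, in a given case, if and only if $T$ is as in the following table.
\begin{center}\upshape
\begin{tabular}{l l l}
\hline
Case & Value of $k$ & Simple groups $T$ which occur\\
\hline
(a) & $1$ & $C_p$ with $p\equiv1\pmod 4$\\
    & $2$ & $C_p$ with $p$ odd\\
(b) & each of $1,2$ & all nonabelian $T$ with $|\Out(T)|$ even\\
    & $4$ & all nonabelian $T$\\
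(c) & each of $2,4,8$ & all nonabelian $T$\\
\hline
\end{tabular}
\end{center}
Moreover, for each odd prime $p$ there are, up to isomorphism, exactly two such pairs with $T=C_p$.
\end{Theorem}

One may ask more generally for the groups $G$, and not only their socles. For a group $G$ with an index 2 subgroup $G^+$, call $(G,G^+)$ \textit{realizable} if there is a basic pair $(\Gamma,G)\in\OG(4)$ of biquasiprimitive type in which $G^+$ is the stabilizer of the biparts.

\begin{Theorem}\label{Groups}
If $(G,G^+)$ is realizable, then
\begin{enumerate}
\item[\rm(R1)] $G$ has a unique minimal normal subgroup $N$, and $N\leq G^+$;
\item[\rm(R2)] $G/N$ is isomorphic to $C_2$, $C_4$, $C_2^2$ or the dihedral group $D_8$ of order $8$; and
\item[\rm(R3)] $G^+=N\rtimes E$, where $E$ is elementary abelian of order $1$, $2$ or $4$.
\end{enumerate}
Conversely, suppose that {\rm(R1)--(R3)} hold with $N\cong T^k$ nonabelian. Let $A\leq\Aut(T)$ be the group induced on a simple factor of $N$ by its normalizer in $G$. Then $(G,G^+)$ is realizable in each of the following situations:
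\begin{enumerate}[(i)]
\item $|A:T|\leq2$, which is automatic if $k\geq4$;
\item $\Out(T)$ has cyclic Sylow $2$-subgroups;
\item $G/N$ is cyclic;
\item $G/N$ is abelian and $|T|$ exceeds an absolute constant.
\end{enumerate}
\end{Theorem}

In particular, the list of groups is complete for $k=4$ and $k=8$, and for all $k$ when $T$ is sporadic or is $\Alt(n)$ with $n\neq6$. We do not know whether the converse holds without any of (i)--(iv). The undecided groups are described at the end of the paper, and they do not affect Theorem \ref{Socles}.

The necessary conditions are proved in Section \ref{SecQuotient}, by an elementary argument, and the pairs with abelian socle are found in Section \ref{SecAbelian}. Section \ref{SecConstructions} contains the constructions which finish both proofs. They use the theorem of Burness, Guralnick and Harper \cite{BGH} on generating pairs, and so depend on the classification of finite simple groups.

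\section{Preliminaries}

Groups act on the right, and $x^y=y^{-1}xy$. A nonabelian simple group $T$ is identified with its group of inner automorphisms. We often use the fact that an element of $\Aut(T)$ which centralizes $T$ is trivial. References to numbered items of \cite{PP} are to the arXiv version of February 2019.

\subsection{Stabilizers and Coset Graphs}

The following description of vertex stabilizers goes back to Maru\v si\v c and Nedela \cite{MN}. See also \cite[proof of Lemma 6.2]{AAMPS} and \cite[Sections 2.1 and 4]{PP}.

\begin{Lemma}\label{stab}
Let $(\Gamma,G)\in\OG(4)$ and let $\alpha$ be a vertex. There are an integer $s\geq1$, an involution $h_1\in G_\alpha$, and an element $g\in G$ taking $\alpha$ to a neighbour, such that the elements $h_i=h_1^{g^{i-1}}$ satisfy $G_\alpha=\langle h_1,\dots,h_s\rangle$ and $|\langle h_1,\dots,h_i\rangle|=2^i$ for $1\leq i\leq s$.
\end{Lemma}

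For $S<G$ and $g\in G$, the \textit{coset graph} $\Cos(G,S,g)$ has the right cosets of $S$ as vertices, with $Sx$ and $Sy$ adjacent when $xy^{-1}\in SgS\cup Sg^{-1}S$. By \cite[Section 5]{AAMPS} or \cite[Section 5.1]{PP}, this graph and the right multiplication action of $G$ form a pair in $\OG(4)$ if and only if
\begin{equation}\label{coset}
S\text{ is core-free in }G,\qquad |S:S\cap S^g|=2,\qquad g^{-1}\notin SgS,\qquad \langle S,g\rangle=G.
\end{equation}

\subsection{Generating Pairs}

We use the following part of \cite[Theorems 1 and 3]{BGH}. For simple groups it is due to Guralnick and Kantor \cite{GK}.

\begin{Theorem}[Burness, Guralnick, Harper]\label{spread}
Let $X$ be a group all of whose proper quotients are cyclic. Then for each $x\in X\setminus\{1\}$ there is $y\in X$ with $X=\langle x,y\rangle$. If $X$ is almost simple and $X\not\cong\Sym(6)$, then $y$ may be taken from a conjugacy class of $X$ which does not depend on $x$.
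\end{Theorem}

\begin{Lemma}\label{xy}
Let $T$ be a nonabelian simple group, and let $T\leq A\leq\Aut(T)$ with $|A:T|\leq2$. Then $A=\langle x,y\rangle$ for some $x,y$ which are not conjugate in $\Aut(T)$, and which both lie outside $T$ if $A\neq T$.
\end{Lemma}

\begin{proof}
If $A=T$, take an involution $x$ and choose $y$ by Theorem \ref{spread}. Then $y$ is not an involution, as $T$ is not dihedral. If $A\cong\Sym(6)$, take $(12)$ and $(123456)$.

Otherwise let $C$ be the class given by Theorem \ref{spread}. Some member of $C$ generates $A$ together with an element of $T$, so $C\subseteq A\setminus T$. Guralnick and Navarro \cite[Theorem B]{GN} proved that if a coset of a normal subgroup lies in a single conjugacy class, then that normal subgroup is solvable. Applying this to $T\unlhd\Aut(T)$, we find $x\in A\setminus T$ which is not $\Aut(T)$-conjugate to the members of $C$. Now choose $y\in C$ with $A=\langle x,y\rangle$.
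\end{proof}

The next lemma is needed for just one family of groups in Theorem \ref{Groups}, and not for Theorem~\ref{Socles}.

\begin{Lemma}\label{odd}
Let $T$ be a nonabelian simple group, and let $T<A\leq\Aut(T)$ with $|A:T|=2$. If $A\setminus T$ contains an involution, then it contains an involution $a$ such that $C_T(a)$ is not a $2$-group.
\end{Lemma}

\begin{proof}
For $A=\Sym(n)$ take a transposition. The other extensions of $\Alt(6)$ are treated as extensions of $\PSL(2,9)$. For sporadic $T$ the assertion can be read from \cite{Atlas}, which also shows that the Tits group has no outer automorphism of order 2.

Let $T$ be of Lie type in odd characteristic $p$. By \cite[Table 4.5.1 and Proposition 4.9.1]{GLS}, an involution $a\in A\setminus T$ centralizes an element of order $p$ in $T$, unless $A=\PGL(2,q)$. In that case $C_T(a)$ is dihedral of order $q\pm1\equiv2\pmod4$, and this order is at least 6.

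In characteristic 2 the group of outer diagonal automorphisms has odd order. So $A\setminus T$ contains an $\Aut(T)$-conjugate of a standard field, graph or graph-field automorphism of order 2 \cite[Section 2.5]{GLS}. Its centralizer in $T$ contains a group of Lie type \cite[Propositions 4.9.1 and 4.9.2]{GLS}, possibly a solvable one, and no such group is a 2-group.
\end{proof}

\subsection{Wreath Products}\label{ssWreath}

Let $T$ be a nonabelian simple group. We write elements of $\Aut(T^k)=\Aut(T)\wr\Sym(k)$ as $f=(f_1,\dots,f_k)\pi$ and call the $f_i$ the \textit{coordinates} of $f$. The $i$th coordinate of a product $ff'$ is $f_if'_{i^\pi}$.

Suppose that $G$ has a unique minimal normal subgroup $N=T_1\times\dots\times T_k\cong T^k$, and identify $T_1$ with $T$. Let $G_1=N_G(T_1)$, let $\theta:G_1\to\Aut(T)$ be the conjugation action on $T_1$, and let $A$ be its image. Put
\[
Q=G/N,\qquad Q_1=G_1/N,\qquad Q_0=\ker\rho,
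\]
where $\rho:Q_1\to\Out(T)$ is induced by $\theta$. Thus $|Q:Q_1|=k$ and $Q_1/Q_0\cong A/T$. The following two lemmas are forms of standard facts about such groups; compare \cite[Chapters 4 and 5]{PS}.

\begin{Lemma}\label{data}
The subgroup $Q_0$ is core-free in $Q$. The group $G$, together with its map onto $Q$, is determined up to isomorphism by $T$, $Q$, $Q_1$ and $\rho$.
\end{Lemma}

\begin{proof}
Choose a right transversal $r_1,\dots,r_k$ of $G_1$ in $G$. Send $f\in G$ to $(f_1,\dots,f_k)\pi$, where $\pi$ is the permutation induced by $f$ on the cosets $G_1r_i$ and $f_i=\theta(r_ifr_{i^\pi}^{-1})$. This is a homomorphism into $\Aut(T)\wr\Sym(k)$. It maps $N$ isomorphically onto $T^k$, and so is injective. It therefore induces an embedding $Q\to\Out(T)\wr\Sym(k)$, and identifies $G$ with the full preimage of the image of $Q$. This embedding of $Q$ is given by the same formula with $\rho$ in place of $\theta$. Hence it depends only on $\rho$ and a transversal of $Q_1$ in $Q$, which we are free to choose, and its kernel is the core of $Q_0$.
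\end{proof}

Let $H\leq\Aut(T)\wr\Sym(k)$, and let $H_1$ be the stabilizer of $1$ in its action on $\{1,\dots,k\}$. Call a point $j\neq1$ \textit{linked} if $H_1$ fixes $j$ and there is $\sigma\in\Aut(T)$ such that
\begin{equation}\label{link}
f_j=f_1^\sigma\quad\text{for all }f\in H_1.
\end{equation}

\begin{Lemma}\label{full}
Let $N=T^k$. Suppose that $H$ is transitive on $\{1,\dots,k\}$ and $HN/N$ is a $2$-group. If the group of first coordinates of $H_1$ contains $T$, and no point is linked, then $N\leq H$.
\end{Lemma}

\begin{proof}
Put $M=H\cap N$. As $H_1/M$ is a 2-group, $M$ projects onto the first factor of $N$, and by transitivity it projects onto every factor. By Scott's Lemma \cite[Chapter 4]{PS}, $M$ is a direct product of full diagonal subgroups, whose supports form an $H$-invariant partition of $\{1,\dots,k\}$.

Suppose that $M\neq N$. Since $H$ induces a transitive 2-group on the points, the part containing $1$ has even size, and so $H_1$ fixes a second point $j$ in this part. There is $\sigma\in\Aut(T)$ with $m_j=m_1^\sigma$ for all $m\in M$. Applying this to $m^f$, for $f\in H_1$, gives $m_1^{\sigma f_j}=m_1^{f_1\sigma}$ for all $m\in M$. Thus $f_j=f_1^\sigma$, and $j$ is linked, a contradiction.
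\end{proof}

\section{Biquasiprimitive Basic Pairs: the quotient by the socle.}\label{SecQuotient}

In \cite[Section 4]{PP}, following \cite[Lemma 6.2]{AAMPS}, a Frattini subgroup is used to bound the permutation group induced on the simple factors of $N$. We apply the same idea to the whole of $G/N$. The structure theorem for biquasiprimitive groups is not needed.

\begin{Proposition}\label{necessary}
If $(\Gamma,G)\in\OG(4)$ is basic of biquasiprimitive type, then {\rm(R1)--(R3)} hold, and $N$ is not a $2$-group.
\end{Proposition}

\begin{proof}
Let $N$ be any minimal normal subgroup of $G$. It has at most two orbits on at least five vertices, so $|N|>2$. Hence $N\cap G^+\neq1$, so $N\leq G^+$ and the orbits of $N$ are the biparts. Thus $G^+=NG_\alpha$ for a vertex $\alpha$, and $Q=G/N$ is a 2-group by Lemma \ref{stab}. If $N$ were a 2-group then $G$ would be one too, and minimality would give $|N|=2$. So no minimal normal subgroup of $G$ is a 2-group. A second minimal normal subgroup would embed in $Q$, and (R1) follows.

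Take $s$, $g$ and the $h_i$ from Lemma \ref{stab}, and use bars for images in $Q$. The group $Q^+=G^+/N$ is generated by $\bar h_1,\dots,\bar h_s$. Since $g^2\in G^+$, the elements $\bar h_i$ and $\bar h_{i+2}$ are conjugate in $Q^+$, and so are equal modulo the Frattini subgroup of $Q^+$. Consequently $G^+=NS$, where $S=\langle h_1\rangle$ if $s=1$, and $S=\langle h_1,h_2\rangle\cong C_2^2$ if $s\geq2$.

If $|Q^+|=1$, then $Q\cong C_2$ and we take $E=1$. If $|Q^+|=2$, then $|Q|=4$. In this case $\bar h_1\neq1$, because all the $h_i$ are conjugate, and we take $E=\langle h_1\rangle$. If $|Q^+|=4$, we take $E=S$. Here $\bar h_1$ and $\bar h_2$ are distinct conjugate involutions in a group $Q$ of order 8, so $Q\cong D_8$.
\end{proof}

\begin{Corollary}\label{even}
In case {\rm(b)} with $k\in\{1,2\}$, the order of $\Out(T)$ is even.
\end{Corollary}

\begin{proof}
We use the notation of Subsection \ref{ssWreath}. As $G^+/N$ is transitive on the $k$ factors, $|Q|\geq2k$ and so $Q_1\neq1$. Since $Q_1$ has index at most 2, it is normal in $Q$, and Lemma \ref{data} gives $Q_0\neq Q_1$. Thus $\rho(Q_1)$ is a nontrivial 2-subgroup of $\Out(T)$.
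\end{proof}

\begin{remark}
In the February 2019 version of \cite{PP}, Constructions 4 and 5 are offered for case (b) with $k=1,2$, with no hypothesis on $|\Out(T)|$. They do not contradict Corollary \ref{even}. In the notation used there, $\sigma\delta$ is a central involution of $G$, so those groups are not biquasiprimitive. We make no use of these two constructions.
\end{remark}

\section{Biquasiprimitive Basic Pairs: abelian socle.}\label{SecAbelian}

We now list the pairs in case (a). Those below with $Q$ cyclic are the pairs of \cite[Constructions 2 and 3]{PP}.

\begin{Construction}\label{Abelian}
Let $p$ be an odd prime. Choose a vector space $N$, vectors $e,f\in N$ and a group $Q\leq\GL(N)$ in one of the following ways, where $q$ denotes the linear map with $e^q=f$ and $f^q=-e$.
\begin{enumerate}[(1)]
\item $p\equiv1\pmod4$, $N=\mathbb F_p$, $e=1$, $f^2=-1$, and $Q=\langle q\rangle$.
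\item $p\equiv3\pmod4$, $N=\mathbb F_p^2$ with basis $e,f$, and $Q=\langle q\rangle$.
\item $N=\mathbb F_p^2$ with basis $e,f$, and $Q\cong D_8$ is the stabilizer of $\{\pm e,\pm f\}$ in $\GL(N)$.
\end{enumerate}
Let $\Gamma$ have vertices $n_0,n_1$ for $n\in N$, and oriented edges $n_0\to(n\pm e)_1$ and $n_1\to(n\pm f)_0$. Let $G=N\rtimes Q$ act affinely on the labels $n$, with an element changing the subscripts precisely when its linear part interchanges $\{\pm e\}$ and $\{\pm f\}$.
\end{Construction}

\begin{Proposition}\label{abelianProp}
Up to isomorphism, the basic pairs of biquasiprimitive type with abelian socle are exactly those of Construction \ref{Abelian}. There are two for each odd prime $p$.
\end{Proposition}

\begin{proof}
In the construction the vectors $\pm e,\pm f$ are distinct, and $2e,2f$ span $N$. So $\Gamma$ is 4-valent and connected. The group $G$ preserves the orientation, and is transitive on vertices and on oriented edges. Since $Q$ is faithful and irreducible on $N$, the subgroup $N$ is the only minimal normal subgroup of $G$, and it has two orbits. So the pair is basic of biquasiprimitive type. The two choices of $f$ in (1) give the same pair. Hence each odd prime gives two pairs, which are distinguished by $|Q|$.

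Conversely, let $(\Gamma,G)$ be basic of biquasiprimitive type with $N\cong C_p^k$. By Proposition \ref{necessary}, $p$ is odd. For a vertex $\alpha$, let $Q$ be a Sylow 2-subgroup containing $G_\alpha$. Then $G=N\rtimes Q$, and $G_\alpha\cong G^+/N$ is a nontrivial elementary abelian subgroup of index 2 in $Q$. By (R1), $Q$ is faithful and irreducible on $N$. This excludes $Q\cong C_2^2$, so $Q$ is $C_4$ or $D_8$. Take $q\in Q$ of order 4. Then $q\notin G_\alpha$, and the central involution $q^2\in G_\alpha$ acts on $N$ as $-1$.

Write $n_0=\alpha^n$ and $n_1=\alpha^{qn}$ for $n\in N$. Then $N$ acts by translations, $G_\alpha$ acts linearly on each bipart, and $q$ maps $n_\varepsilon$ to $(n^q)_{1-\varepsilon}$. The out-neighbours of $0_0$ form a $G_\alpha$-orbit of length two, so they are $(\pm e)_1$ for some $e\neq0$. Applying $q$, the out-neighbours of $0_1$ are $(\pm f)_0$, where $f=e^q$ and $f^q=-e$. The set $\{\pm e,\pm f\}$ is $Q$-invariant, and so spans $N$.

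If $k=1$, we may take $e=1$. Then $f^2=-1$ and $Q$ is cyclic, as in (1). Otherwise $e,f$ is a basis. Then either $Q\cong D_8$, as in (3), or $Q=\langle q\rangle$ and irreducibility forces $p\equiv3\pmod4$, as in (2).
\end{proof}

\section{Constructing Pairs with a Prescribed Group}\label{SecConstructions}

From now on $T$ is a nonabelian simple group. We first reduce realizability to finding two suitable generators. When $G/N$ is cyclic these are supplied by Theorem \ref{spread}. When it is not, that theorem does not apply to $G$, and we write the generators down inside a wreath product.

\subsection{A Method for Realizing a Group}

\begin{Lemma}\label{method}
Suppose that $G$ has a unique minimal normal subgroup $N$, which is nonabelian, and that $G=\langle h,g\rangle$ with $h$ an involution. Let $S=\langle h\rangle$, or suppose that $[h,h^g]=1$ and let $S=\langle h,h^g\rangle$. If $|G:NS|=2$, then $(G,NS)$ is realizable, by the graph $\Cos(G,S,g)$.
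\end{Lemma}

\begin{proof}
We check \eqref{coset}. Clearly $\langle S,g\rangle=G$, and the 2-group $S$ is core-free. In particular $S^g\neq S$. As $S\cap S^g$ contains $h^g$ in the second case, $|S:S\cap S^g|=2$ in both cases.

Suppose that $g^{-1}=vgv'$ with $v,v'\in S$, and put $f=gv$. Then $f^2\in S$ and $G=\langle S,f\rangle$. The subgroup $S\cap S^f$ has index 2 in $S$ and is normalized by $f$. So it is normal in $G$, and hence trivial. It contains $f^2$, so $|S|=2$ and $f^2=1$. But then $G$ is solvable, a contradiction.

Thus $(\Cos(G,S,g),G)\in\OG(4)$. The group $N$ has $|G:NS|=2$ orbits on vertices, each with stabilizer $NS$, and it lies in every nontrivial normal subgroup of $G$.
\end{proof}

\begin{Corollary}\label{cyclic}
The converse in Theorem \ref{Groups} holds when $G/N$ is cyclic.
\end{Corollary}

\begin{proof}
If $G^+=N$, let $h$ be any involution of $N$. Otherwise $|E|=2$, and we let $h$ generate $E$. Every proper quotient of $G$ is cyclic, so Theorem \ref{spread} gives $g$ with $G=\langle h,g\rangle$. Apply Lemma \ref{method} with $S=\langle h\rangle$.
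\end{proof}

\subsection{Constructing Examples with Noncyclic Quotient}

Let $Q=\langle\eta,\gamma\rangle$ be $C_2^2$ or $D_8$, where $\eta$ and $\gamma$ are involutions. Put $\zeta=\eta\eta^\gamma$ and $Q^+=\langle\eta,\eta^\gamma\rangle$. Then $Q^+$ is elementary abelian of index 2, and if $Q\cong D_8$ then $\zeta$ is its central involution. Each line of Table \ref{Lines} names two subgroups $Q_0\unlhd Q_1$ of $Q$, and we put $k=|Q:Q_1|$.

\begin{table}[ht]
\centering\small
\begin{tabular}{r l l l l l l}
\hline
Line & $Q$ & $k$ & $Q_1$ & $Q_0$ & $h$ & $g$\\
\hline
1 & $C_2^2$ & 2 & $\langle\gamma\rangle$ & $1$ & $(12)$ & $(x,y)$\\
2 & & 2 & $\langle\eta\rangle$ & $1$ & $(a,a)$ & $(t,1)(12)$\\
3 & & 4 & $1$ & $1$ & $(12)(34)$ & $(x,y,1,1)(13)(24)$\\
\hline
4 & $D_8$ & 2 & $\langle\gamma,\zeta\rangle$ & $\langle\gamma\rangle$ & $(12)$ & $(t,ta)$\\
5 & & 2 & $\langle\eta,\zeta\rangle$ & $\langle\eta^\gamma\rangle$ & $(a,1)$ & $(t,1)(12)$\\
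6 & & 2 & $\langle\gamma\eta\rangle$ & $1$ & $(12)$ & $(u,ua)(12)$\\
7 & & 4 & $\langle\gamma\rangle$ & $1$ or $\langle\gamma\rangle$ & $(12)(34)$ & $(x,x,y,y)(24)$\\
8 & & 4 & $\langle\eta\rangle$ & $\langle\eta\rangle$ & $(34)$ & $(x,y,1,1)(13)(24)$\\
9 & & 4 & $\langle\eta\rangle$ & $1$ & $(a,a,1,1)(34)$ & $(c,c^{-1},t,t)(13)(24)$\\
10 & & 4 & $\langle\zeta\rangle$ & $1$ & $(12)(34)$ & $(w,wa,t,ta)(13)(24)$\\
11 & & 8 & $1$ & $1$ & $(12)(34)(56)(78)$ & $(1,1,x,x,1,1,y,y)(15)(27)(36)(48)$\\
\hline
\end{tabular}
\caption{Generators in $A\wr\Sym(k)$ for Construction \ref{Main}.}\label{Lines}
\end{table}

\begin{Construction}\label{Main}
Choose a line of Table \ref{Lines}, and a group $A$ with $T\leq A\leq\Aut(T)$ and $A/T\cong Q_1/Q_0$. In lines $2,4,5,6,9,10$ assume that $A\setminus T$ contains an involution. In line $6$ assume also that $\Out(T)$ has cyclic Sylow $2$-subgroups. Choose elements of $A$ as follows.
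\begin{itemize}
\item In lines $1,3,7,8,11$, take $x,y$ as in Lemma \ref{xy}.
\item In lines $2,4,5,9,10$, take $a$ as in Lemma \ref{odd}, and $t\in T$ with $A=\langle a,t\rangle$.
\item In line $6$, take an involution $a\in A\setminus T$, and $u$ with $A=\langle a,u\rangle$.
\item In line $9$, let $c\in C_T(a)$ be a nontrivial element of odd order.
\item In line $10$, put $b=tat^{-1}$. If $ab$ has odd order, let $w=ab$. Otherwise let $w\in T$ be any nontrivial element of odd order inverted by $a$.
\end{itemize}
Let $H=\langle h,g\rangle\leq A\wr\Sym(k)$, with $h$ and $g$ as in the table, and let $N=T^k$.
\end{Construction}

These choices are possible. The elements $t$ and $u$ come from Theorem \ref{spread}, where we replace $t$ by $at$ if it does not lie in $T$. In line 6, $uT$ generates $A/T\cong C_4$, and $u^2T=aT$. In line 10, since $O_2(A)=1$, the Baer--Suzuki theorem shows that $a$ inverts a nontrivial element of odd order \cite[Theorem 2.13]{Isaacs}. Also $ab\neq1$, because $A$ is nonabelian. So with either definition $w$ is a nontrivial element of $T$ of odd order, and $w^a=w^{-1}$.

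\begin{Lemma}\label{mainLemma}
In Construction \ref{Main}, $N$ is the unique minimal normal subgroup of $H$. There is an isomorphism $H/N\to Q$ with $hN\mapsto\eta$ and $gN\mapsto\gamma$, under which the subgroups $Q_1,Q_0$ of Subsection \ref{ssWreath} become those in Table \ref{Lines}. If $H^+$ is the preimage of $Q^+$, then $(H,H^+)$ is realizable.
\end{Lemma}

\begin{proof}
In every line $h^2=1$, and the images of $h$ and $g$ in $(A/T)\wr\Sym(k)$ are distinct involutions. In lines 1--3 these images commute. In lines 4--11 we give $h^g$ below; in each case it commutes with $h$ and differs from $h$ modulo $N$. Hence $HN/N\cong Q$ in the stated way. By inspection $H$ is transitive on $\{1,\dots,k\}$, the stabilizer $H_1$ has image $Q_1$, and the elements of $H_1$ with first coordinate in $T$ have image $Q_0$.

It is now enough to prove that $N\leq H$. Indeed, $N$ is then a minimal normal subgroup with trivial centralizer, so it is the only one, and Lemma \ref{method} applies, with $S=\langle h\rangle$ in lines 1--3 and $S=\langle h,h^g\rangle$ in lines 4--11.

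We use Lemma \ref{full}. For each line we exhibit elements of $H_1$ whose first coordinates generate $A$, and we show that no point $j$ is linked. Throughout, $\sigma$ denotes a supposed automorphism satisfying \eqref{link}, and $z=hh^g$. Recall that $x$ and $y$ are not conjugate in $\Aut(T)$.

\smallskip
\noindent\textit{Line 1.} The group $H_1$ contains $g=(x,y)$ and $g^h=(y,x)$. The element $g$ excludes $j=2$.

\smallskip
\noindent\textit{Line 2.} Here $H_1$ contains $h=(a,a)$, $g^2=(t,t)$ and $h^g=(a,a^t)$. The first two force $\sigma=1$. The third then gives $a^t=a$, which is false.

\smallskip
\noindent\textit{Line 3.} Here $H_1$ contains $g^2=(x,y,x,y)$, $(g^2)^h=(y,x,y,x)$ and $(gh)^2=(x,y,y,x)$. The first excludes $j=2,4$, and the last excludes $j=3$.

\smallskip
\noindent\textit{Line 4.} We have $h^g=(a,a)(12)$, and $H_1$ contains $z=(a,a)$ and $g=(t,ta)$. Since $t\in T$ and $ta\notin T$, there is no $\sigma$.

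\smallskip
\noindent\textit{Line 5.} We have $h^g=(1,a^t)$, and $H_1$ contains $h=(a,1)$ and $g^2=(t,t)$. The element $h$ excludes $j=2$.

\smallskip
\noindent\textit{Line 6.} We have $h^g=(a,a)(12)$, and $H_1$ contains $z=(a,a)$ and $gh=(u,ua)$. So $\sigma$ fixes $a$ and takes $u$ to $ua$. Then $\sigma$ normalizes $A$, acts nontrivially on $A/T$, and satisfies $\sigma^2=1$. Thus $\langle A,\sigma\rangle/T$ is a nonabelian 2-subgroup of $\Out(T)$, contrary to assumption.

\smallskip
\noindent\textit{Line 7.} We have $h^g=(14)(23)$, and $H_1$ contains $g$ and $g^z=(y,y,x,x)(24)$. The only point $j\neq1$ fixed by $H_1$ is $3$, and $g$ excludes it.

\smallskip
\noindent\textit{Line 8.} We have $h^g=(12)$, and $H_1$ contains $g^2=(x,y,x,y)$ and its conjugate $(y,x,x,y)$ under $h^g$. The only point $j\neq1$ fixed by $H_1$ is $2$, and $g^2$ excludes it.

\smallskip
\noindent\textit{Line 9.} As $c$ commutes with $a$, we have $h^g=(1,1,a,a)(12)$. Again only $j=2$ has to be considered. The elements $h$, $g^2$ and $(g^2)^{h^g}$ lie in $H_1$, and their first two coordinates are
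\[
(a,a),\qquad(ct,c^{-1}t),\qquad(c^{-1}t,ct).
\]
Since $(ct)(c^{-1}t)^{-1}=c^2$ and $c$ has odd order, the first coordinates generate $A$. Now $\sigma$ fixes $a$ and interchanges $ct$ and $c^{-1}t$. So it inverts $c^2$, hence it inverts $c$, and hence it fixes $t$. As $A=\langle a,t\rangle$, we get $\sigma=1$. Then $c=c^{-1}$, a contradiction.

\smallskip
\noindent\textit{Line 10.} We have $h^g=(a,a,a,a)(12)(34)$, and $H_1$ contains
\begin{align*}
z&=(a,a,a,a), & g^2&=(wt,\,wt^a,\,tw,\,tw^{-1}),\\
gzg^{-1}&=(aw^{-2},\,aw^{-2},\,b,\,b), & g^{-1}zg&=(a^t,\,a^{ta},\,a^w,\,a^{wa}).
\end{align*}
Since $w$ has odd order, the first coordinates $a$, $aw^{-2}$ and $wt$ generate $A$. Whatever the value of $j$, the element $z$ shows that $\sigma$ fixes $a$.

Suppose that $j=2$. By $gzg^{-1}$, $\sigma$ fixes $w^2$, and hence $w$. By $g^2$ it then takes $t$ to $t^a$. So $\sigma$ agrees with $a$ on $\langle a,t\rangle=A$, whence $\sigma=a$. This is impossible, as $a$ does not fix $w$.

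Suppose that $j\in\{3,4\}$. By $gzg^{-1}$ we have $(w^{-2})^\sigma=ab$. So $ab$ has odd order, and therefore $w=ab$ by our choice of $w$. It follows that $\sigma$ normalizes the dihedral group $D=\langle a,w\rangle=\langle a,b\rangle$. By $g^{-1}zg$ we have $(a^t)^\sigma\in D$, and so $a^t\in D$. Also $b^t=a\in D$. Hence $D$ is normal in $\langle a,t\rangle=A$, which is impossible as $A$ is almost simple.

\smallskip
\noindent\textit{Line 11.} We have $h^g=(13)(24)(57)(68)$, and $H_1$ contains
\[
g^2=(1,y,x,xy,1,x,y,yx),\qquad (g^2)^h=(y,1,xy,x,x,1,yx,y),
\]
as well as $(g^2)^{h^g}$, whose first coordinate is $x$. As $T$ is not cyclic, none of $x,y,xy,yx$ is trivial. So $g^2$ excludes every $j$ except $5$, and $(g^2)^h$ excludes $j=5$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem \ref{Socles}]
Case (a) and the final assertion follow from Proposition \ref{abelianProp}. The condition on $\Out(T)$ is necessary by Corollary \ref{even}. It remains to give examples.

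Let $T$ be any nonabelian simple group. Corollary \ref{cyclic}, applied to $G=T\wr C_2$ and $G^+=T^2$, gives case (c) with $k=2$. Now apply Lemma \ref{mainLemma} with $A=T$. In line 7 the group $H^+$ is transitive on the factors, and we obtain case (b) with $k=4$. In lines 3 and 11 it has two orbits, and we obtain case (c) with $k=4$ and $k=8$.

If $|\Out(T)|$ is even, choose $A$ with $|A:T|=2$. Corollary \ref{cyclic}, applied to $G=A$ and $G^+=T$, gives case (b) with $k=1$. Line 1 gives case (b) with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Groups}]
The conditions are necessary by Proposition \ref{necessary}. For the converse we use the notation of Subsection \ref{ssWreath}, and put $Q^+=G^+/N$. Since $|A:T|\leq|Q_1|\leq8/k$, condition (i) does hold when $k\geq4$. By Corollary \ref{cyclic} we may assume that $Q$ is $C_2^2$ or $D_8$. By (R3), $Q^+$ is elementary abelian. So we may take $\gamma$ to be any involution of $Q\setminus Q^+$, and $\eta$ to be any involution of $Q^+$, noncentral if $Q\cong D_8$.

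Assume (i) or (ii), so that $Q_1/Q_0\cong A/T$ is cyclic. We claim that $(Q,Q_1,Q_0)$ appears in Table \ref{Lines}, for suitable $\eta$ and $\gamma$. Recall that $Q_0$ is core-free in $Q$. If $Q\cong C_2^2$, then $Q_0=1$ and $|Q_1|\leq2$, giving lines 1--3. Let $Q\cong D_8$. Then $Q_0$ is trivial or is generated by a noncentral involution, and $Q_1\neq Q$. If $Q_1\cong C_2^2$, then $|Q_0|=2$ and we have line 4 or 5. If $Q_1\cong C_4$, then $Q_0=1$ and we have line 6; here (i) fails, so (ii) holds. If $|Q_1|=2$ we have one of lines 7--10, and if $Q_1=1$ we have line 11. This proves the claim.

In lines $2,4,5,6,9,10$ there is an element of $Q_1\cap Q^+$ outside $Q_0$. Its preimage in $E$ is an involution of $G_1$, and the image of this under $\theta$ is an involution in $A\setminus T$. So the assumptions of Construction \ref{Main} hold, and we obtain a group $H$ with the same $T,A,Q,Q_1,Q_0$ as $G$. When $|A:T|\leq2$ these determine $\rho$. In line 6 we replace $u$ by $u^{-1}$, if necessary, to ensure that $uT=\rho(\gamma\eta)$. By Lemma \ref{data} there is then an isomorphism $G\to H$ taking $G^+$ to $H^+$. So $(G,G^+)$ is realizable by Lemma \ref{mainLemma}.

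Finally assume (iv). By (i) and (iii) we may suppose that $k=1$ and $G/T\cong C_2^2$, so that $T$ is of Lie type. A theorem of Fulman, Garzoni and Guralnick \cite[Theorem 1.1]{FGG} implies that if $T$ is a sufficiently large simple group of Lie type, and $h,f\in\Aut(T)$ with $h\neq1$, then $\langle h,g\rangle=\langle T,h,f\rangle$ for some $g\in Tf$. Take $h$ to generate $E$, take $f\in G\setminus G^+$, and apply Lemma \ref{method} with $S=\langle h\rangle$.
\end{proof}

The resulting list is particularly short when $\Out(T)$ has odd order.

\begin{Corollary}
Let $T$ be a nonabelian simple group with $|\Out(T)|$ odd. Exactly five groups with socle a power of $T$ occur in basic pairs of biquasiprimitive type. They are the wreath products $T\wr Q$, where $Q$ is $C_2$, $C_4$, $C_2^2$ or $D_8$ acting regularly, or $D_8$ acting naturally on four points.
\end{Corollary}

\begin{proof}
If $G$ occurs then $\rho$ is trivial. By Lemma \ref{data}, $Q_1=Q_0$ is core-free and $G\cong T\wr Q$, with $Q$ acting on the cosets of $Q_1$. The five actions listed are, up to permutational isomorphism, all the faithful transitive actions of the groups in (R2). Each such $Q$ has an elementary abelian subgroup of index 2, so each of the five groups occurs by Theorem \ref{Groups}(i).
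\end{proof}

Theorem \ref{Groups} leaves two kinds of groups satisfying (R1)--(R3), with $N$ nonabelian, undecided. The first is a finite set of almost simple groups with $G/T\cong C_2^2$. These would be settled by a variant of Theorem \ref{spread} announced in the introduction of \cite{FGG}, which removes the assumption that $T$ is large. The second consists of the groups with $G/N\cong D_8$, $k\leq2$ and $|A:T|\geq4$, where $T$ is of Lie type and $\Out(T)$ has noncyclic Sylow 2-subgroups. Are all of these realizable?

\end{document}
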